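# $L^p$ convergence of branching-diffusion martingales by telescoping over the family tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardy and Harris used spine changes of measure to determine when the additive martingales of three branching diffusions are bounded in $L^p$, $1<p\le2$. We prove their theorem, for all three models and under the same hypotheses, with a telescoping sum and Jensen's inequality. The proof needs no spine, no inequality for martingale increments and no preliminary bound on $p$-th moments. The same telescoping sum also gives their results for $p=1$.

## 1. Introduction

### The models

Each particle has a position $X\in\mathbb R$ and a type $Y$. The type is a Markov process with generator $\mathcal G$. Given the type path, the position is a driftless Brownian motion with variance rate $a(Y)$.

A particle of type $z$ splits at rate $r(z)$ into a random number $K(z)\ge1$ of children. They inherit its position and type and then evolve independently. We assume $m(z):=\mathbb EK(z)-1<\infty$. In the notation of [HH], $K=1+A$. The process starts from one particle of arbitrary type $y$, placed at $0$ without loss of generality. Put
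$$V_\nu=\tfrac12\nu^2a+rm,\qquad H_\nu=\mathcal G+V_\nu .$$

**(F) Finitely many types.** Here $\mathcal G$ is an irreducible Q-matrix and $a>0$. By convention $K(z)=1$ when $r(z)=0$. Let $E_\nu$ and $v_\nu>0$ be the Perron–Frobenius eigenvalue and normalised eigenvector of $H_\nu$. **Branching Brownian motion** (BBM) is the one-type case, with $a=1$, $v_\nu=1$ and $E_\nu=\nu^2/2+rm$.

**(OU) Ornstein–Uhlenbeck types.** Here $K=2$ and
$$\mathcal G=\tfrac\theta2(\partial_z^2-z\partial_z),\qquad a(z)=a_0z^2,\qquad r(z)=r_0z^2+\rho,$$
where $a_0,r_0,\rho>0$ and $\theta>8r_0$. Let $\lambda_{\min}=-\sqrt{(\theta-8r_0)/(4a_0)}$. For $\lambda_{\min}\le\nu\le0$ put
$$\mu_\nu=\tfrac12\sqrt{\theta^2-\theta(8r_0+4a_0\nu^2)},\quad \psi_\nu^\pm=\tfrac14\pm\frac{\mu_\nu}{2\theta},\quad v_\nu(z)=e^{\psi_\nu^-z^2},\quad E_\nu=\rho+\theta\psi_\nu^- .$$
Again $H_\nu v_\nu=E_\nu v_\nu$.

By symmetry we fix $\lambda\le0$, with $\lambda>\lambda_{\min}$ in (OU). Let $N_t$ be the set of particles alive at time $t$. The *weight* of a particle and the *additive martingale* are
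$$w_u(t)=v_\lambda(Y_u(t))\,e^{\lambda X_u(t)-E_\lambda t},\qquad Z_t=\sum_{u\in N_t}w_u(t).$$
Finally, put $\delta(p)=pE_\lambda-E_{p\lambda}$.

### The results

The main theorem comprises Theorems 2.3 and 3.6 of [HH] and the $L^p$ assertions of their Theorem 4.1.

**Theorem 1.** *Let $1<p\le2$.*

**(a)** *For BBM, $Z$ converges a.s. and in $L^p$ if $p\lambda^2<2rm$ and $\mathbb EK^p<\infty$. It is unbounded in $L^p$ if $p\lambda^2>2rm$ or $\mathbb EK^p=\infty$.*

**(b)** *In (F), $Z$ converges a.s. and in $L^p$ if $\delta(p)>0$ and $\mathbb EK(z)^p<\infty$ for all $z$. It is unbounded in $L^p$ if $\delta(p)<0$ or $\mathbb EK(z)^p=\infty$ for some $z$.*

**(c)** *In (OU), let $p\lambda\ge\lambda_{\min}$, so that $E_{p\lambda}$ and $\psi^+_{p\lambda}$ are defined. Then $Z$ converges a.s. and in $L^p$ if $\delta(p)>0$ and $p\psi_\lambda^-<\psi_{p\lambda}^+$. It is unbounded in $L^p$ if $\delta(p)<0$ or $p\psi_\lambda^->\psi_{p\lambda}^+$.*

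The next theorem contains the remaining convergence statements of [HH]: Theorems 2.2 and 3.5, the note in Theorem 3.6, and the rest of Theorem 4.1. Part (b) is a boundary case that they do not treat.

**Theorem 2.** *Suppose $rm\not\equiv0$. In each model the speed $c_\nu=-E_\nu/\nu$ has a unique minimiser $\tilde\lambda$ among negative $\nu$, and the following hold.*

**(a)** *$\delta(p)>0$ for some $p\in(1,2]$ if and only if $\lambda>\tilde\lambda$.*

**(b)** *In (F), if $p\in(1,2]$ and $\delta(p)=0$, then $Z$ is unbounded in $L^p$.*

**(c)** *If $\lambda>\tilde\lambda$ and $\mathbb E[K(z)\log K(z)]<\infty$ for all $z$, then $Z$ converges in $L^1$. Otherwise $Z_\infty=0$ a.s.*

"Unbounded" means $\sup_t\mathbb EZ_t^p=\infty$. In [HH] this is also written $\mathbb EZ_\infty^p=\infty$. The two are equivalent when $Z$ converges in $L^1$. In the other cases $Z_\infty=0$, so only the first reading is correct.

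### Earlier proofs

There are two established routes for branching diffusions.

*Increments at fixed times.* Neveu [N] and Biggins [B] bound the increments of $Z$ with a moment inequality for independent sums, either Neveu's own or that of von Bahr and Esseen. See [C] for a recent exposition. This reduces the problem to bounding $\mathbb EZ_t^p$ at a finite time, which needs a second argument. For single-type processes with general offspring laws, Ren, Song and Zhang [RSZ, Theorem 3.1] use truncation and induction on the number of fissions, while Bertoin and Mallein [BM, Proposition 1.4] use a spine. In (OU) the bound must also control the dependence on the initial type. This is the nonlinear estimate of Harris and Williams [HW, Theorem 5.1], which uses spectral theory.

*Spines.* Hardy and Harris [HH], following Lyons [Ly] and Kyprianou [K], avoid that second argument. They enlarge the probability space by a distinguished line of descent, change measure, identify the dynamics under the new measure, and decompose $Z$ along the line. Iksanov and Mallein [IM, Theorem 4.1] use this route to obtain the exact criterion for branching Lévy processes, including the one-type case of Theorem 2(b).

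For discrete cascades there is also the recursion of Kahane and Peyrière [KP]; see [H] for an exposition and [Li] for a generalisation. It compares the $p$-th power of a sum with the sum of the $p$-th powers at the root. The recursion closes because the rescaled subtrees all have the same law, which fails when there are types.

### What is new

The contribution is the proof. We make the comparison of [KP] at every fission at once, through the pathwise identity (8) below. Each term is bounded by Jensen's inequality, in a form equivalent to Neveu's lemma [N] that $\mathbb E\xi^p-(\mathbb E\xi)^p$ is subadditive over independent nonnegative variables. We prove this step in place.

All terms in the identity are nonnegative, so no $p$-th moment has to be known finite beforehand. This removes the second argument of the first route and the whole construction of the second. There is also no recursion to solve. One inequality, (6), covers all three models. Its upper bound has the same two terms as the spine bound of [HH], with their factor $K(K-1)^{p-1}$ replaced by $K^p-K$, which is no larger.

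Section 2 recalls the standard first-moment formulas, which every approach needs. Section 3 is the complete proof of Theorem 1. Section 4 proves Theorem 2 and is not needed for Theorem 1. The letters $c,C$ denote positive finite constants that do not depend on time.

## 2. First moments

For $f\ge0$, the many-to-one formula reads
$$\mathbb E\sum_{u\in N_t}e^{\nu X_u(t)}f(Y_u(t))=\mathbb E_y\Big[e^{\int_0^tV_\nu(Y_s)ds}f(Y_t)\Big]=:T_t^\nu f(y).\tag{1}$$
Indeed, generation $n$ contributes a one-particle expectation with the factor $e^{-\int r}(\int(1+m)r)^n/n!$. Summing over $n$ and integrating out the Gaussian position gives (1).

In (F), $T_t^\nu=e^{tH_\nu}$. In (OU), $T_t^\nu$ is given by Mehler's formula
$$T_t^\nu f(y)=e^{E_\nu t}v_\nu(y)\,\mathbb E\frac{f(G_t)}{v_\nu(G_t)},\qquad G_t\sim N(ye^{-\mu_\nu t},\sigma_t^2),\quad \sigma_t^2=\theta\!\int_0^t\! e^{-2\mu_\nu s}ds.\tag{2}$$
This is the classical Girsanov formula relating the one-dimensional diffusions with drifts $-\theta z/2$ and $-\mu_\nu z$. In both models $T_t^\nu v_\nu=e^{E_\nu t}v_\nu$. Thus expected weight is conserved, so $Z$ is a positive martingale and converges a.s.

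Let $S_u$ be the fission time of $u$, and let $u1,\dots,uK_u$ be its children. Let $\bar w_u$ be its weight at fission, which each child inherits. By the definition of the fission rate, for $F\ge0$,
$$\mathbb E\sum_{u:S_u\le t}F(\bar w_u,Y_u(S_u),K_u)=\int_0^t\mathbb E\sum_{u\in N_s}\hat F(w_u(s),Y_u(s))\,ds,\tag{3}$$
where $\hat F(w,z)=r(z)\,\mathbb EF(w,z,K(z))$. Since $r\le Cv_0$, the case $F=1$ shows that only finitely many fissions occur by time $t$.

For $u$ born by time $t$, let $Z_t^u$ be the total weight at time $t$ of its living descendants, including $u$ itself if it is alive. Let $\mathcal H_u$ record the lives of $u$ and its ancestors, including $K_u$. The definition of the process and conservation of expected weight give
$$\text{on }\{S_u\le t\},\text{ given }\mathcal H_u:\quad Z_t^{u1},\dots,Z_t^{uK_u}\text{ are independent, each with mean }\bar w_u.\tag{4}$$

Finally, write
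$$M_p(t;f):=\mathbb E\sum_{u\in N_t}f(Y_u(t))\,w_u(t)^p=e^{-pE_\lambda t}\,T_t^{p\lambda}(fv_\lambda^p)(y),\qquad M_p(t):=M_p(t;1).\tag{5}$$

## 3. Proof of Theorem 1

**Proposition.** *Let $1<p\le2$ and $g(z)=r(z)\,\mathbb E[K(z)^p-K(z)]$. Then, with values in $[0,\infty]$,*
$$M_p(t)\ \le\ \mathbb EZ_t^p\ \le\ M_p(t)+\int_0^tM_p(s;g)\,ds.\tag{6}$$

*Proof.* For $x_1,\dots,x_k\ge0$ put
$$D(x_1,\dots,x_k)=(x_1+\dots+x_k)^p-x_1^p-\dots-x_k^p\ \ge0.$$
This function is concave in each variable separately, because for $x_i>0$
$$\partial_i^2D=p(p-1)\big[(x_1+\dots+x_k)^{p-2}-x_i^{p-2}\big]\le0.$$
By (4) and Jensen's inequality, applied to one variable at a time, on $\{S_u\le t\}$ we have
$$0\le\mathbb E\big[D(Z_t^{u1},\dots,Z_t^{uK_u})\mid\mathcal H_u\big]\le D(\bar w_u,\dots,\bar w_u)=(K_u^p-K_u)\,\bar w_u^p.\tag{7}$$
Now $D(Z_t^{u1},\dots,Z_t^{uK_u})=(Z_t^u)^p-\sum_i(Z_t^{ui})^p$. Sum this over all fissions up to time $t$. Everything cancels except the root and the leaves, so
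$$Z_t^p=\sum_{u\in N_t}w_u(t)^p+\sum_{u:S_u\le t}D(Z_t^{u1},\dots,Z_t^{uK_u}).\tag{8}$$
Take expectations and use (7) and (3). ∎

By Doob's theorem, a martingale bounded in $L^p$ converges in $L^p$. It remains to read off boundedness from (6). Write $\delta=\delta(p)$.

**Parts (a) and (b).** For BBM, $\delta=(p-1)(rm-p\lambda^2/2)$, and (6) is
$$e^{-\delta t}\le\mathbb EZ_t^p\le e^{-\delta t}+r\,\mathbb E[K^p-K]\int_0^te^{-\delta s}ds.$$
In (F), the vector $v_\lambda^p$ lies between two positive multiples of $v_{p\lambda}$, so (5) gives
$$ce^{-\delta t}\le M_p(t)\le Ce^{-\delta t}.\tag{9}$$
By (6), $Z$ is therefore unbounded in $L^p$ if $\delta<0$. It is bounded if $\delta>0$ and all $\mathbb EK(z)^p$ are finite, since $g$ is then bounded.

Suppose $\mathbb EK(z)^p=\infty$ for some $z$. The event $B$ that the initial particle $\varnothing$ splits by time $1$, while of type $z$, has positive probability. Given $B$, the number $K_\varnothing$ has the law of $K(z)$ and is independent of $\bar w_\varnothing>0$. By (4) and Jensen's inequality,
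$$\mathbb EZ_1^p\ge\mathbb E[(K_\varnothing\bar w_\varnothing)^p;B]=\infty.$$

**Part (c).** Put $\mu=\mu_{p\lambda}$ and $b=p\psi_\lambda^--\psi_{p\lambda}^-$, so that $b-\mu/\theta=p\psi_\lambda^--\psi_{p\lambda}^+$. By (5), and (2) with $\nu=p\lambda$,
$$M_p(t;f)=v_{p\lambda}(y)\,e^{-\delta t}\,\mathbb E\big[f(G_t)e^{bG_t^2}\big].\tag{10}$$
The Gaussian variable $G_t$ has bounded mean, and $1/(2\sigma_t^2)$ decreases to $\mu/\theta$. The three assertions now follow from (6).

- If $b<\mu/\theta$, then $\mathbb E[(1+G_t^2)e^{bG_t^2}]$ is bounded in $t$. Since $g$ is quadratic, $Z$ is bounded in $L^p$ when $\delta>0$.
- If $b>\mu/\theta$, then $M_p(t)=\infty$ for large $t$.
- If $\delta<0$, then $M_p(t)\to\infty$, because $\mathbb Ee^{bG_t^2}\ge e^{-|b|}\,\mathbb P(|G_t|\le1)\ge ct^{-1/2}$ for $t\ge1$.

This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 The range of $\lambda$ and the boundary case

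The function $E_\nu$ is analytic and strictly convex, and $E_0>0$. In (OU) this is clear, for $\nu>\lambda_{\min}$, from $E_\nu=\rho+\theta/4-\mu_\nu/2$.

In (F), $E_\nu$ is analytic because it is a simple eigenvalue. It equals $\lim_t t^{-1}\log T_t^\nu1(y)$, so it is convex by (1) and Hölder's inequality. It is not affine, since $E_\nu\ge H_\nu(y,y)$ grows quadratically. Hence it is strictly convex. Integrating $H_0v_0=E_0v_0$ against the invariant law of $\mathcal G$ gives $E_0>0$.

It follows that $h(\nu)=E_\nu-\nu E_\nu'$ is strictly increasing for $\nu\le0$, with $h(0)>0$. Moreover $c_\nu'=h(\nu)/\nu^2$. The function $h$ takes negative values: in (F) because $c_\nu\to\infty$ as $\nu\to-\infty$, and in (OU) because $E_\nu'\to-\infty$ as $\nu\downarrow\lambda_{\min}$. Its unique negative zero is therefore the minimiser $\tilde\lambda$. Consequently
$$\delta\text{ is concave},\qquad\delta(1)=0,\qquad\delta'(1)=h(\lambda)\text{ has the sign of }\lambda-\tilde\lambda.\tag{11}$$
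This proves (a). For $\lambda<0$, the condition $\delta(p)>0$ is the same as $c_\lambda>c_{p\lambda}$, since $\delta(p)=p|\lambda|(c_\lambda-c_{p\lambda})$.

For (b), suppose $\delta(p)=0$. Then $\lambda\ne0$, so $\delta$ is strictly concave and $\delta(q)>0$ for $1<q<p$. By (9) with exponent $q$,
$$\sum_{u\in N_t}w_u(t)^p\le\Big(\sum_{u\in N_t}w_u(t)^q\Big)^{p/q}\longrightarrow0\quad\text{in probability}.$$
The left side is at most $\sup_sZ_s^p$. If $Z$ were bounded in $L^p$, this supremum would be integrable by Doob's inequality. Then $M_p(t)\to0$, contradicting (9).

### 4.2 Convergence in $L^1$

Suppose $\lambda>\tilde\lambda$ and all $\mathbb E[K(z)\log K(z)]$ are finite. Choose $p>1$ close to $1$, so that $\delta=\delta(p)>0$. In (OU), continuity also gives $p\psi_\lambda^-<\psi_{p\lambda}^+$, and Theorem 1 applies.

In (F), let $0<\varepsilon\le1$ and
$$\Phi(x)=\frac{\varepsilon x^2}{1+\varepsilon x}\le\min(x,\varepsilon^{p-1}x^p).$$
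This function vanishes at $0$, and $\Phi''(x)=2\varepsilon(1+\varepsilon x)^{-3}$ is positive and decreasing. So the proofs of (7) and (8) apply with $\Phi$ in place of $x^p$. Together with (3) and (9), they give
$$\begin{aligned}\mathbb E\Phi(Z_t)&\le\mathbb E\sum_{u\in N_t}\Phi(w_u(t))+\mathbb E\sum_{u:S_u\le t}\Phi(K_u\bar w_u)\\&\le C\varepsilon^{p-1}+C\sum_z\mathbb E\int_0^\infty\min\big(K(z),\,\varepsilon^{p-1}K(z)^pe^{-\delta s}\big)\,ds,\end{aligned}$$
with $C$ independent of $\varepsilon$. The last line is finite at $\varepsilon=1$, since
$$\int_0^\infty\min(k,k^pe^{-\delta s})\,ds=\frac{k\,(1+(p-1)\log k)}{\delta}.$$
By dominated convergence it tends to $0$ as $\varepsilon\to0$. Since $x\mathbf 1_{\{x\ge1/\varepsilon\}}\le2\Phi(x)$, the martingale is uniformly integrable.

### 4.3 Vanishing of the limit

Assume $\mathbb P(Z_\infty>0)>0$. We show that both conditions in Theorem 2(c) hold. Call a function of the type *null* if it vanishes everywhere in (F), or Lebesgue-almost everywhere in (OU).

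**First-moment bounds.** If $f\ge0$ is not null, then uniformly in $\alpha\in[\frac12,1]$ and $t\ge1$,
$$M_\alpha(t)\le Ce^{-\delta(\alpha)t},\qquad M_\alpha(t;f)\ge c_f\,e^{-\delta(\alpha)t}.\tag{12}$$
In (F) this follows from (5), because $v_\lambda^\alpha\le Cv_{\alpha\lambda}$ and $e^{H_{\alpha\lambda}}(fv_\lambda^\alpha)\ge cv_{\alpha\lambda}$. These hold since $v_\nu$ and $e^{H_\nu}$ have positive entries that are continuous in $\nu$.

In (OU), use (10) with exponent $\alpha$. For the upper bound, $\alpha\psi_\lambda^--\psi_{\alpha\lambda}^+\le\psi_\lambda^--\frac14<0$. For the lower bound, $\mu_{\alpha\lambda}\ge\mu_\lambda>0$, so the densities of $G_t$, $t\ge1$, are uniformly bounded below on each compact set.

**Telescoping the limits.** Let $W(z)$ have the law of $Z_\infty/Z_0$ for initial type $z$, and put $\omega(z)=\mathbb E[W(z)\wedge1]$. Let $L_u=\lim_tZ_t^u$. Given $\mathcal H_u$, the variables $L_{ui}/\bar w_u$ are independent copies of $W(Y_u(S_u))$.

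Since $Z_\infty=\sum_{u\in N_1}L_u$, formulas (1) and (2) show that $\omega$ is not null. In (F), every type appears at time $1$ with positive probability from every initial type, so $\omega>0$ everywhere.

Let $\Psi$ be concave and nondecreasing, with $\Psi(0)=0$. Then
$$\Delta(x_1,\dots,x_k)=\sum_i\Psi(x_i)-\Psi\Big(\sum_ix_i\Big)$$
is nonnegative and nondecreasing in each variable. Telescoping as in (8) gives
$$\mathbb E\sum_{u:S_u\le t}\Delta(L_{u1},\dots,L_{uK_u})\le\mathbb E\sum_{u\in N_t}\Psi(L_u)\le\mathbb E\sum_{u\in N_t}\Psi(w_u(t)).\tag{13}$$
The last step is Jensen's inequality. By Fatou's lemma, the conditional mean of $L_u$ at time $t$ is at most $w_u(t)$.

**The condition $\lambda>\tilde\lambda$.** If $\lambda<\tilde\lambda$, then (11) gives $\alpha\in[\frac12,1)$ with $\delta(\alpha)>0$. Hence $\mathbb EZ_t^\alpha\le M_\alpha(t)\to0$, contradicting our assumption.

If $\lambda=\tilde\lambda$, we use strict subadditivity of $x^\alpha$ as $\alpha\uparrow1$, an idea from [KP]. Take $\Psi(x)=x^\alpha$ with $\alpha=1-\varepsilon$. For $k\ge2$, monotonicity of $\Delta$ gives
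$$\Delta(x_1,\dots,x_k)\ge(2-2^\alpha)(x_1\wedge x_2)^\alpha\ge\varepsilon\,(x_1\wedge x_2)^\alpha.$$
Also $(W\wedge W')^\alpha\ge(W\wedge1)(W'\wedge1)$ for $W,W'\ge0$. So (13) and (3) yield
$$\varepsilon\int_0^tM_\alpha(s;f)\,ds\le M_\alpha(t),\qquad f(z)=r(z)\,\mathbb P(K(z)\ge2)\,\omega(z)^2,$$
and $f$ is not null. By (11), $\delta(1-\varepsilon)=O(\varepsilon^2)$. Taking $t=\varepsilon^{-2}$ and using (12), we get $c\,\varepsilon(\varepsilon^{-2}-1)\le C$. This is false for small $\varepsilon$. Hence $\lambda>\tilde\lambda$.

**The $K\log K$ condition.** Only (F) needs an argument. Fix $z$ with $r(z)>0$, and take $\Psi(x)=x\wedge1$. The right side of (13) is at most $Z_0$.

We have $\Delta\ge(\sum_i\Psi(x_i)-1)^+$ and $\Psi(wW)\ge\Psi(w)\Psi(W)$. Thus a fission of type $z$ contributes at least $(K_u\,\omega(z)\Psi(\bar w_u)-1)^+$ to (13) in conditional mean. Using (3) and letting $t\to\infty$,
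$$r(z)\sum_k\mathbb P(K(z)=k)\int_0^\infty\mathbb E\sum_{u\in N_s:\,Y_u(s)=z}\big(k\,\omega(z)\Psi(w_u(s))-1\big)^+ds\le Z_0.\tag{14}$$
Choose $p\in(1,2]$ with $\delta(p)>0$. Since $\Psi(w)\ge w-w^p$, the expectation in (14) is at least
$$k\,\omega(z)\big[M_1(s;\mathbf 1_{\{z\}})-M_p(s)\big]-\mathbb E|N_s|\ \ge\ ck-Ce^{E_0s}\qquad(s\ge s_0).$$
Here we used (12), (9) and (1), and $s_0$ does not depend on $k$. This lower bound is at least $ck/2$ for $s_0\le s\le E_0^{-1}\log(ck/(2C))$. So for large $k$ the integral in (14) is at least a fixed positive multiple of $k\log k$. Therefore $\mathbb E[K(z)\log K(z)]<\infty$, which completes the proof of Theorem 2. ∎
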